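\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{basic}{Basic Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\QED}{\hfill{\it Q.E.D.}}

\title{\bf Robust Equilibria of Network Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which equilibria of network games with linear best responses are robust to incomplete information in the sense of Kajii and Morris.
On any network, an interior equilibrium is robust if and only if it is the unique correlated equilibrium, and this holds if and only if the interaction matrix is diagonally stable.
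On an undirected network, an equilibrium, interior or not, is robust if and only if it is the unique maximizer of the potential.
The second result extends to all smooth potential games with strictly concave own payoffs, and diagonal stability remains generically necessary when best responses are nonlinear.
No strategic complementarity is assumed.
\end{abstract}

\section{Introduction}

An equilibrium is robust to incomplete information if it remains close to some equilibrium whenever payoffs are misspecified with small prior probability, whatever players know about the misspecification.
Kajii and Morris (1997) introduce this notion and show that even a unique, strict equilibrium can fail it.
Two sufficient conditions are central to the theory: being the unique correlated equilibrium (Kajii and Morris, 1997), and being the unique maximizer of a potential (Ui, 2001).
Which equilibria are robust is a long-standing question, and the difficulty lies in necessity.
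To show that an equilibrium is not robust, one must control \emph{every} equilibrium of a perturbed game.
The usual tool is contagion by iterated dominance, which works best under strategic complements.

We answer the question for two large classes of equilibria in network games with continuous actions and linear best responses (Ballester et al., 2006; Bramoull\'e et al., 2014).
Links may have any signs and weights.
In each class, one of the two classical conditions turns out to be necessary.

First, we consider interior equilibria on arbitrary directed networks.
Let $Q$ be the interaction matrix.
Such an equilibrium is robust if and only if there is a positive diagonal matrix $D$ such that
\begin{equation}\label{ds}
DQ+Q^\top D \ \text{ is positive definite.}
\end{equation}
The same condition characterizes uniqueness of correlated equilibrium.
It is a semidefinite feasibility problem, and it is strictly more demanding than stability of the adjustment dynamics at all speeds.

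The proof of necessity does not use contagion.
When \eqref{ds} fails, semidefinite duality supplies a covariance matrix of self-fulfilling fluctuations.
Away from a knife-edge case, we turn it into a \emph{finite} information structure whose equilibrium conditions are linearly dependent.
An arbitrarily unlikely shock then makes these conditions inconsistent near the equilibrium.
Finiteness matters because each type keeps a fixed probability, so large deviations by rare types cannot absorb the shock.
The knife-edge case is handled by a separate estimate.

Second, we consider all equilibria, including those with corners, on undirected networks.
These games have a potential, and an equilibrium is robust if and only if it is the unique global maximizer.
Here we shift every player's strategy by one signal.
The shift raises the expected potential at first order unless play is already efficient in terms of the potential, while equilibrium allows only a second-order gain.

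\medskip
{\it Related literature.}
The sensitivity of equilibrium to higher-order beliefs goes back to Rubinstein (1989) and Carlsson and van Damme (1993).
Morris and Ui (2005) unify the sufficient conditions for robustness through generalized potentials.
Oyama and Takahashi (2020) prove a converse for generic supermodular games with binary actions.
With continuous actions, Weinstein and Yildiz (2011) study perturbations of interim beliefs, which need not have small prior probability.
We know of no earlier necessary and sufficient condition for robustness in continuous-action games without complementarities.

The sufficiency halves of our results are adaptations of known arguments, and the contribution is necessity.
Condition \eqref{ds} is the condition of Rosen (1965) for linear best responses.
Ui (2008, 2016) shows that conditions of this kind give a unique correlated equilibrium and a unique Bayesian equilibrium.
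Bergemann and Morris (2013) and Miyashita and Ui (2025) express obedience as linear restrictions on a covariance matrix and realize such matrices by Gaussian signals.
Lemma~\ref{lem:reg} is a bounded version of their construction.
For a continuum of players with unbounded actions, Miyashita and Ui (2024) show that a spectral condition is needed to rule out signal structures with no equilibrium or a continuum of them.
Our first argument exploits the same kind of singularity.
Our second uses a translation of strategies, an idea familiar from the supermodular global games of Frankel et al.\ (2003).

\medskip
{\it Organization.}
Section~\ref{sec:ex} works through an example, and Section~\ref{sec:model} sets up the model.
Section~\ref{sec:main} states the two characterizations.
Section~\ref{sec:nl} treats nonlinear best responses and corners.
Section~\ref{sec:app} gives applications, and Section~\ref{sec:disc} discusses the scope of the results.
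The appendix contains the proofs.

\section{Leading example}\label{sec:ex}

Three players sit on a directed cycle, with indices taken modulo $3$.
Player $i$ chooses $a_i\in[-1,1]$ and earns $-\beta a_ia_{i+1}-a_i^2/2$, where $\beta>0$.
The composition of the three best responses is nonincreasing, so $a=0$ is the only Nash equilibrium.
Theorem~\ref{thm:int} will imply that it is robust exactly when $\beta<2$.

To see what goes wrong, let $\beta=2$.
Select one player at random, and tell each player only whether she is selected.
Let $H_i$ be player $i$'s action when she is selected and $L_i$ her action otherwise.
The interior first-order conditions are
\[
H_i+2L_{i+1}=0 \qquad\text{and}\qquad L_i+H_{i+1}+L_{i+1}=0 .
\]
Each group of three equations sums to $\sum_iH_i+2\sum_iL_i=0$, so the system is dependent.

Now give each of the three states weight $1$, and add a fourth state with weight $\varepsilon$.
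In that state player 1 is told that she is selected, while the other two players are committed to the action $1/2$.
Only one condition changes, and it becomes
\[
H_1+2L_2+\varepsilon(H_1+1)=0 .
\]
Summing as before gives $H_1=-1$, which is not interior.
Hence, in every equilibrium, one of the six original types plays $\pm1$.
That type has probability at least $1/(3+\varepsilon)$, however small $\varepsilon$ is.

\section{Model}\label{sec:model}

We write $[n]=\{1,\ldots,n\}$ and use $|\cdot|$ for the Euclidean norm.
The notation $X\succeq0$ (resp.\ $X\succ0$) means that $X$ is symmetric and positive semidefinite (resp.\ definite).
The principal submatrix of $Q$ on an index set $J$ is $Q_J$, and $I$ is the identity matrix.

\subsection{Setup}

Player $i\in[n]$ chooses an action $a_i\in A_i$ and has payoff $u_i(a)$, where $a\in A=\prod_iA_i$.
Her marginal payoff is $\phi_i=\partial u_i/\partial a_i$.

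\begin{basic}
Each $A_i$ is a nondegenerate compact interval.
Each $u_i$ is $C^3$ on a neighborhood of $A$, and $\partial\phi_i/\partial a_i<0$ on $A$.
\end{basic}

The game is a \emph{network game} if
\[
\phi(a)=c-Qa
\]
for a vector $c$ and a matrix $Q=[q_{ij}]$, which then has a positive diagonal.
It is a \emph{potential game} if there are weights $d_i>0$ and a $C^2$ function $\Phi$ with $\partial\Phi/\partial a_i=d_i\phi_i$ for all $i$.
A network game is \emph{undirected} if $Q$ is symmetric, in which case $\Phi(a)=c^\top a-a^\top Qa/2$ is a potential.

A Nash equilibrium $a^*$ is \emph{interior} if it lies in the interior of $A$.
A \emph{correlated equilibrium} is a distribution on $A$ under which each $a_i$ almost surely maximizes $\E[u_i(\cdot,a_{-i})\mid a_i]$.

\subsection{Robustness}

An \emph{elaboration} consists of countable type sets $T_i$ and a common prior on $\prod_iT_i$ that gives each type positive probability.
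Each type is either \emph{normal}, with payoff $u_i$, or \emph{committed} to a prescribed action.
It is an \emph{$\varepsilon$-elaboration} if the probability that some player is committed is at most $\varepsilon$.

An \emph{equilibrium} is a profile of maps $x_i:T_i\to A_i$ under which committed types take their prescribed actions and normal types best respond.
Strict concavity makes randomization irrelevant, and an equilibrium exists by the Schauder--Tychonoff theorem.
For a normal type $t_i$, optimality is equivalent to
\begin{equation}\label{foc}
\E[\phi_i(x)\mid t_i]\,\bigl(a_i-x_i(t_i)\bigr)\le0\qquad\text{for all }a_i\in A_i .
\end{equation}

\begin{definition}
A Nash equilibrium $a^*$ is \emph{robust} if, for every $\delta>0$, there is $\varepsilon>0$ such that every $\varepsilon$-elaboration has an equilibrium $x$ with $\E|x-a^*|^2\le\delta$.
\end{definition}

Perturbing by committed types follows Ui (2001).
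Section~\ref{sec:disc} explains what changes when the perturbed types may have arbitrary payoffs.

\subsection{Diagonal stability}

\begin{definition}
A matrix $Q$ is \emph{diagonally stable} if \eqref{ds} holds for some positive diagonal $D$.
If $Q$ is not diagonally stable, it is \emph{critical} when $Q+\sigma I$ is diagonally stable for all $\sigma>0$, and \emph{supercritical} otherwise.
\end{definition}

Each line $\{Q+\sigma I:\sigma\in\R\}$ contains at most one critical matrix, so critical matrices form a null set.
The first lemma below is due to Barker et al.\ (1978).
The second converts its matrix $X$ into a bounded random vector with linear conditional expectations.

\begin{lemma}\label{lem:alt}
$Q$ is not diagonally stable if and only if there is a nonzero $X\succeq0$ with $(QX)_{ii}\le0$ for all $i$.
\end{lemma}

\begin{lemma}\label{lem:reg}
Let $X\succeq0$, let $U$ be uniform on the unit ball, and let $G=X^{1/2}U$. Then
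\[
\E[(QG)_i\mid G_i]=\frac{(QX)_{ii}}{X_{ii}}\,G_i ,
\]
where the right-hand side is read as $0$ if $X_{ii}=0$.
\end{lemma}

\section{Main results}\label{sec:main}

Our first theorem places no restriction on the direction, sign or size of the links.

\begin{theorem}\label{thm:int}
Let $a^*$ be an interior equilibrium of a network game. The following are equivalent.
\begin{enumerate}[\rm i).]
\item $a^*$ is robust.
\item The point mass at $a^*$ is the unique correlated equilibrium.
\item $Q$ is diagonally stable.
\end{enumerate}
When they hold, there is a constant $C$ such that every equilibrium of every $\varepsilon$-elaboration satisfies $\E|x-a^*|^2\le C\varepsilon$.
\end{theorem}

There is thus no intermediate case.
Either all equilibria of all nearby games are close to $a^*$, or some arbitrarily nearby game has no equilibrium close to it.
In the second case, finitely many types suffice.

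With corner solutions, a robust equilibrium can coexist with other equilibria.
The next theorem identifies it whenever the game has a potential.

\begin{theorem}\label{thm:pot}
In a potential game, and in particular in an undirected network game, an equilibrium is robust if and only if it is the unique maximizer of $\Phi$ on $A$.
Moreover, for every maximizer $\hat a$ of $\Phi$ and every $\varepsilon>0$, there is an $\varepsilon$-elaboration all of whose equilibria satisfy $\E|x-\hat a|^2\le\varepsilon$.
\end{theorem}

No genericity is needed.
If the potential has two maximizers, each can be selected, and so no equilibrium is robust.

\section{Nonlinear best responses and corners}\label{sec:nl}

In a general game, let $Q=-D\phi(a^*)$ be the negative of the Jacobian at an interior equilibrium.
Robustness depends on payoffs far from $a^*$, as Theorem~\ref{thm:pot} shows, so no condition on $Q$ alone can be sufficient.
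Necessity, however, survives.

\begin{theorem}\label{thm:nl}
Let $Q$ be an invertible supercritical matrix with a positive diagonal.
There is a nonzero linear functional $\ell$, depending only on $Q$, with the following property.
In any game, an interior equilibrium $a^*$ with $D\phi(a^*)=-Q$ and $\ell(D^2\phi(a^*))\ne0$ is not robust.
\end{theorem}

Consequently, outside a null set of values of $(D\phi(a^*),D^2\phi(a^*))$, a robust interior equilibrium has a diagonally stable $Q$.
The same test applies to the players who are not at a corner.

\begin{corollary}\label{cor:corner}
Let $a^*$ be robust, let $J$ be the set of players whose actions are interior, and suppose that $\phi_k(a^*)\ne0$ for all $k\notin J$.
Then $a^*_J$ is robust in the game played by $J$ when the other actions are fixed at $a^*$.
In particular, in a network game, $Q_J$ is diagonally stable.
\end{corollary}

\section{Applications to network games}\label{sec:app}

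Consider the local public goods game of Bramoull\'e and Kranton (2007) and Bramoull\'e et al.\ (2014).
Let $[g_{ij}]$ be the adjacency matrix of a simple graph, let $A_i=[0,1]$, and let
\[
\phi_i(a)=1-a_i-\beta\sum_jg_{ij}a_j .
\]
When $\beta\ge1$, every maximal independent set supports an equilibrium in which its members choose $1$ and all others choose $0$.
Robustness retains at most one of them.

\begin{corollary}\label{cor:pg}
Let $\beta\ge1$.
A robust equilibrium exists if and only if the graph has a unique independent set of maximum size, and it is then the equilibrium supported by that set.
\end{corollary}

Turning to directed networks, one might expect robustness to follow from dynamic stability, since the two thresholds agree in Section~\ref{sec:ex}.
This is false even if stability holds at every profile of adjustment speeds.

\begin{example}
Let $A=[-1,1]^3$ and $c=0$, and take the following matrix from the literature on $D$-stability (Hartfiel, 1980):
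\[
Q=\begin{bmatrix}1&0&-50\\1&1&0\\1&1&1\end{bmatrix}.
\]
All principal minors are positive, so $0$ is the unique Nash equilibrium.
For any speeds $s_1,s_2,s_3>0$,
\[
(s_1+s_2+s_3)(s_1s_2+51s_1s_3+s_2s_3)>s_1s_2s_3 ,
\]
so the dynamics $\dot a_i=s_i\phi_i(a)$ are asymptotically stable by the Routh--Hurwitz criterion.
Yet the $2\times2$ principal minors in \eqref{ds} would require
\[
d_2<4d_1,\qquad d_3<4d_2,\qquad (50d_1-d_3)^2<4d_1d_3 .
\]
The first two give $d_3<16d_1$, which contradicts the third.
By Theorem~\ref{thm:int}, the game has no robust equilibrium.
\end{example}

\section{Discussion}\label{sec:disc}

{\it Beyond committed types.}
Kajii and Morris (1997) let the perturbed types have arbitrary payoffs.
A committed type is one with a dominant action, so all our non-robustness results hold for their notion as well.
The bound in Theorem~\ref{thm:int} uses only the optimality of normal types.
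Hence that theorem holds for any class of perturbations that includes committed types and guarantees existence of equilibrium.
We claim the ``if'' part of Theorem~\ref{thm:pot} only for committed types, as in Ui (2001).
For the failure of potential maximizers to be robust more generally, see arXiv:2612.40977.

\medskip
{\it Beyond the two characterizations.}
For corner equilibria of directed networks without a potential, Corollary~\ref{cor:corner} gives only a necessary condition.
We also do not know whether the condition on $\ell$ in Theorem~\ref{thm:nl} can be dropped for general nonlinear games.
Theorem~\ref{thm:int} shows that it is not needed for linear ones.

\appendix
\section{Proofs of main results}

Throughout, $C$ denotes a positive constant that may change from line to line and depends only on the game and on objects already fixed.
We often specify a prior by nonnegative weights, to be normalized by their sum.

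\subsection*{Proof of Lemma~\ref{lem:alt}}

Let $d$ range over the unit simplex, let $D$ be the diagonal matrix with diagonal $d$, and let $X\succeq0$ have trace one.
By the minimax theorem,
\[
\max_d\min_X\tfrac12\tr\bigl((DQ+Q^\top D)X\bigr)=\min_X\max_i\,(QX)_{ii}.
\]
The left-hand side is positive if and only if $DQ+Q^\top D\succ0$ for some $d$, and any such $d$ is strictly positive. \QED

\subsection*{Proof of Lemma~\ref{lem:reg}}

Let $v=X^{1/2}e_i$, so that $G_i=v^\top U$ and $|v|^2=X_{ii}$.
If $v=0$, the claim reduces to $\E G=0$.
Otherwise, reversing the component of $U$ orthogonal to $v$ preserves both $G_i$ and the law of $U$.
Hence $\E[U\mid G_i]=vG_i/X_{ii}$, and so $\E[G\mid G_i]=Xe_iG_i/X_{ii}$. \QED

\subsection*{A singular information structure}

A \emph{finite structure} consists of finite type sets $T_k$ and weights $w(s)\ge0$ on type profiles $s$, such that each type $t\in T_k$ has positive marginal weight $m_t=\sum_{s:s_k=t}w(s)$.
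For a vector $y$ indexed by the types of all players, let $y(s)=(y_{s_1},\ldots,y_{s_n})$, and define a square matrix $L$ by
\[
(Ly)_t=\sum_{s:s_k=t}w(s)\,(Qy(s))_k\qquad(t\in T_k).
\]

\begin{lemma}\label{lem:sing}
Let $Q$ be an invertible supercritical matrix with a positive diagonal.
There is a finite structure such that $\ker L$ and $\ker L^\top$ are one-dimensional, spanned by $\xi$ and $\zeta$ respectively.
Moreover, there are players $i\ne j$ and a type $t_*\in T_i$ such that
\[
q_{ij}\ne0,\qquad \zeta_{t_*}\ne0,\qquad \sum_{t\in T_i}m_t\zeta_t\xi_t^2\ne0 .
\]
\end{lemma}

\begin{proof}
{\it Step 1: discretization.}
Apply Lemma~\ref{lem:alt} to $Q+\sigma I$, where $\sigma>0$ is such that this matrix is not diagonally stable.
Restrict the resulting $X$ to $J=\{k:X_{kk}>0\}$, and add a small multiple of the identity.
We obtain $X\succ0$ on $J$ with $(Q_JX)_{kk}<0$ for all $k\in J$.
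Since $q_{kk}>0$, the set $J$ has at least two elements.
Let $G=X^{1/2}U$ in $\R^J$, and put $G_k=0$ for $k\notin J$.
By Lemma~\ref{lem:reg},
\[
\E[(QG)_k\mid G_k]=-r_kG_k\quad\text{with }r_k>0\qquad(k\in J).
\]

For small $\tau>0$, set $Z_k=0$ if $|G_k|<\tau$.
Otherwise let $Z_k$ be $G_k$ rounded away from zero to a multiple of $\tau^2$.
Then $Z$ takes finitely many values, and $|Z_l-G_l|\le\tau^2+\tau\,\mathbf 1\{|G_l|<\tau\}$ for $l\in J$.
We claim that, for small $\tau$,
\begin{equation}\label{round}
\bigl|\E[(Q(Z-G))_k\mid G_k]\bigr|\le \tfrac12r_k|G_k|\qquad\text{whenever }|G_k|\ge\tau .
\end{equation}
If $|G_k|>\sqrt{X_{kk}}/2$, this holds because the left-hand side is $O(\tau)$.
Otherwise, given $G_k$, the vector $U$ is uniform on a slice of the ball with radius at least $\sqrt3/2$.
For $l\in J\setminus\{k\}$, the variable $G_l$ is an affine function on that slice with a fixed nonzero gradient, since $X\succ0$.
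Thus $\Pr(|G_l|<\tau\mid G_k)\le C\tau$, and the left-hand side of \eqref{round} is $O(\tau^2)$.
This proves the claim.
It follows that
\begin{equation}\label{over}
z\,\E[(QZ)_k\mid Z_k=z]<0
\end{equation}
for every nonzero value $z$ that $Z_k$ takes with positive probability.

{\it Step 2: a simple kernel.}
Index a matrix $M$ by the pairs $t=(k,z)$ appearing in \eqref{over}, and set
\[
M_{(k,z),(l,z')}=q_{kl}\Pr(Z_k=z,\ Z_l=z').
\]
By \eqref{over}, the vector with entry $z$ at $(k,z)$ is annihilated by $M+\Delta$ for some positive diagonal $\Delta$.
Hence
\[
0=\det(M+\Delta)=\sum_S\det M_S\prod_{t\notin S}\Delta_{tt}.
\]
The term $S=\varnothing$ is positive, so some principal minor of $M$ is negative.
Let $S$ be minimal with $\det M_S<0$, and choose $\mu>0$ such that $B=M_S+\mu I$ is singular.
By minimality and the same expansion, all proper principal minors of $B$ are positive.
So $B$ has corank one, and its adjugate is a nonzero multiple of $\xi\zeta^\top$, where $B\xi=0$ and $B^\top\zeta=0$.
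The adjugate has a positive diagonal, and therefore $\xi_t\zeta_t\ne0$ for every $t\in S$.

Call $(k,z)\in S$ an \emph{active} type of player $k$, and give every player one further \emph{null} type.
Let player $k$ have type $(k,Z_k)$ if this pair is in $S$, and her null type otherwise.
This defines weights on type profiles.
For each active type of player $k$, add weight $\mu/q_{kk}$ to its \emph{solo} profile, in which all other players are null.
The block of $L$ on the active types is now $B$.

{\it Step 3: the cubic sum.}
Fix an active type $t_0$, let $i$ be its player, and write $m=m_{t_0}$.
Since $B\xi=0$ and $\xi_{t_0}\ne0$, row $t_0$ has a nonzero off-diagonal entry.
Hence $q_{ij}\ne0$ for some $j\ne i$.

Split $t_0$ into two types $t_+$ and $t_-$.
Give each of them half of every weight that $t_0$ derived from $Z$.
Choose their added solo weights so that
\[
m_{t_\pm}=\frac{m}{2(1\pm\gamma)} .
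\]
These added weights are positive when $\gamma\ge0$ is small.
Let $B_\gamma$ be the new active block.
In its kernel, rows $t_\pm$ force $y_{t_\pm}=(1\pm\gamma)\bar y$, where $\bar y=(y_{t_+}+y_{t_-})/2$.
The remaining conditions are those of $B$, with $\bar y$ in place of $y_{t_0}$.
The same holds for the transpose.
So $B_\gamma$ has corank one, with
\[
\xi_{t_\pm}=(1\pm\gamma)\xi_{t_0},\qquad \zeta_{t_\pm}=(1\pm\gamma)\zeta_{t_0},
\]
and all other entries unchanged.
The two new types contribute $(1+\gamma^2)m\zeta_{t_0}\xi_{t_0}^2$ to the sum $\sum_t m_t\zeta_t\xi_t^2$ over the active types of $i$.
We fix a small $\gamma$ for which this sum is nonzero, and set $t_*=t_+$.

{\it Step 4: the null types.}
Add a large weight $W$ to the profile in which everyone is null, and change the solo weight of $t_*$ by a small amount $\lambda$.
The null block of $L$ is $WQ+O(1)$, and the other blocks are bounded.
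As $Q$ is invertible, the Schur complement of the null block is
\[
B_\gamma+\lambda q_{ii}\,e_{t_*}e_{t_*}^\top+O(1/W),
\]
uniformly in small $\lambda$.
Its determinant is $\lambda q_{ii}\kappa+O(1/W)$, where $\kappa$ is the $(t_*,t_*)$ cofactor of $B_\gamma$.
We have $\kappa\ne0$ because $\xi_{t_*}\zeta_{t_*}\ne0$.
By the intermediate value theorem, the determinant vanishes at some $\lambda=O(1/W)$.
The cofactor stays nonzero for large $W$, so $L$ has corank one.

Normalize the kernel vectors of $L$ and $L^\top$ to agree with $\xi$ and $\zeta$ at $t_*$.
As $W\to\infty$, their active entries converge to those of $\xi$ and $\zeta$, and their null entries are $O(1/W)$.
The null type of $i$ therefore contributes $O(W^{-2})$ to the cubic sum.
Any sufficiently large $W$ gives the lemma.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:nl}}

Take the structure in Lemma~\ref{lem:sing}, with all types normal, and define
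\[
\ell(D^2\phi(a^*))=\sum_sw(s)\sum_k\zeta_{s_k}\,D^2\phi_k(a^*)[\xi(s),\xi(s)] .
\]
The coefficient on $\partial^2\phi_i/\partial a_i^2$ is $\sum_{t\in T_i}m_t\zeta_t\xi_t^2$, so $\ell$ is a nonzero functional.
Write $\ell_*$ for its value in the given game.

Add one profile with weight $\varepsilon$, in which player $i$ has type $t_*$ and all others have new committed types.
Player $j$ is committed to $a_j^*+h$, and each remaining player $k$ to $a_k^*$.
Let $g(v)=\phi_i(a^*+ve_i+he_j)$.
Since $g(0)=-q_{ij}h+O(h^2)$, we can fix a small $h$ with $g(0)\zeta_{t_*}\ell_*>0$.

Suppose that $a^*$ is robust.
Then, along some sequence $\varepsilon\to0$, these elaborations have equilibria converging to $a^*$ in mean square.
Let $y$ be the vector of the normal types' deviations from $a^*$.
The finitely many normal types have probabilities bounded away from zero, so $y\to0$.
Eventually their actions are interior, and \eqref{foc} becomes
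\begin{equation}\label{sys}
F(y)+\varepsilon g(y_{t_*})\,e_{t_*}=0,\qquad\text{where}\quad F(y)_t=\sum_{s:s_k=t}w(s)\,\phi_k(a^*+y(s)).
\end{equation}
Here $F(y)=-Ly+\frac12D^2F(0)[y,y]+o(|y|^2)$.
Since $g(0)\ne0$, we have $y\ne0$.

Multiplying \eqref{sys} by $\zeta^\top$ shows that $\varepsilon=O(|y|^2)$.
Then \eqref{sys} gives $Ly=O(|y|^2)$, so $y/|y|\to\pm\xi/|\xi|$ along a subsequence.
Multiplying by $\zeta^\top/|y|^2$ now yields
\[
\frac{\ell_*}{2|\xi|^2}+\frac{\varepsilon}{|y|^2}\,g(y_{t_*})\,\zeta_{t_*}\longrightarrow0 .
\]
The first term is a nonzero constant, and the second eventually has the same sign.
This is a contradiction. \QED

\subsection*{Proof of Theorem~\ref{thm:int}}

Write $y=x-a^*$.
Since $a^*$ is interior, $\phi(x)=-Qy$.

\medskip
{\it Sufficiency of {\rm iii)}.}
Taking $a_i=a_i^*$ in \eqref{foc} gives $\E[y_i(Qy)_i\mid t_i]\le0$ for every normal type.
Actions are bounded, so $\E[y_i(Qy)_i]\le C\varepsilon$.
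Multiplying by $d_i$ and summing, we obtain $\E[y^\top DQy]\le C\varepsilon$, and hence $\E|y|^2\le C\varepsilon$.
This proves i) and the last claim.
The same calculation with $\varepsilon=0$ proves ii).

\medskip
In the rest of the proof, $Q$ is not diagonally stable.

\medskip
{\it Failure of {\rm ii)}.}
Take $X$ from Lemma~\ref{lem:alt}, and increase each $X_{ii}$ by $-(QX)_{ii}/q_{ii}\ge0$.
The new matrix is nonzero and positive semidefinite, and it satisfies $(QX)_{ii}=0$ for all $i$.
By Lemma~\ref{lem:reg}, the law of $a^*+\eta G$ is a nondegenerate correlated equilibrium for small $\eta>0$.

\medskip
{\it Failure of {\rm i)} when $Q$ is singular or supercritical.}
We need a finite structure, a vector $\zeta\in\ker L^\top$, players $i\ne j$ with $q_{ij}\ne0$, and a type $t_*\in T_i$ with $\zeta_{t_*}\ne0$.
If $Q$ is invertible and supercritical, Lemma~\ref{lem:sing} provides them.
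If $Q$ is singular, give each player one type, so that $L=Q$, and take a nonzero $\zeta\in\ker Q^\top$.
Some row $i$ with $\zeta_i\ne0$ has a nonzero off-diagonal entry, since otherwise $\zeta^\top Q=(\zeta_kq_{kk})_k\ne0$.

Add the profile with weight $\varepsilon$ as in the proof of Theorem~\ref{thm:nl}, for any small $h\ne0$.
If $a^*$ were robust, \eqref{sys} would again hold with $y\to0$.
Now $F(y)=-Ly$, so multiplying by $\zeta^\top$ gives $g(y_{t_*})=0$.
This contradicts $g(0)=-q_{ij}h\ne0$.

\medskip
{\it Failure of {\rm i)} when $Q$ is invertible and critical.}
Let $J$ be a minimal set such that $Q_J$ is not diagonally stable.
Diagonal stability passes to principal submatrices, so $Q_J+\sigma I$ is diagonally stable for all $\sigma>0$.
Normalize the corresponding diagonal matrices to have trace one, and let $\sigma\to0$.
We obtain a nonzero diagonal $D\succeq0$ with
\[
P=DQ_J+Q_J^\top D\succeq0 .
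\]

In fact $D\succ0$.
Otherwise, each $l$ with $d_l=0$ has $P_{ll}=0$, and so $q_{kl}=0$ whenever $d_k>0$.
Then $Q_J$ is block triangular, and its two diagonal blocks are diagonally stable by minimality.
Combining their weights, with one set multiplied by a small constant, would make $Q_J$ diagonally stable.

Take $X$ from Lemma~\ref{lem:alt} for $Q_J$, and let $G=X^{1/2}U$ in $\R^J$.
Since $0\le\frac12\tr(PX)=\sum_kd_k(Q_JX)_{kk}\le0$, we have $PX=0$ and $(Q_JX)_{kk}=0$ for all $k\in J$.
Thus
\begin{equation}\label{null}
PG=0\qquad\text{and}\qquad\E[(Q_JG)_k\mid G_k]=0 .
\end{equation}
Choose $i\in J$ with $X_{ii}>0$.
Because $(Q_JX)_{ii}=0$, there is $j\ne i$ with $q_{ij}\ne0$.

Let the type of each $k\in J$ be $Z_k$, the value of $G_k$ rounded to the nearest multiple of $\varepsilon^2$.
Give each player outside $J$ a single type.
All these types are normal, and the weights are given by the law of $Z$.
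For each value $z$ of $Z_i$, add a profile with weight $\varepsilon\Pr(Z_i=z)$ in which $i$ has type $z$ and all others are committed.
In that profile, $j$ plays $a_j^*+h\operatorname{sgn}z$ for a fixed small $h>0$, and each remaining player $k$ plays $a_k^*$.
This is an $\varepsilon$-elaboration.

Fix any equilibrium.
Below, expectations refer to the law of $G$, the variable $y_k$ is the deviation of player $k$'s normal type, and $\|y\|^2=\E|y|^2$.
It suffices to bound $\|y\|$ away from zero for small $\varepsilon$, so we may assume that $\|y\|$ is below a small constant.
Define $f_i=\varepsilon(q_{ii}y_i+q_{ij}h\operatorname{sgn}Z_i)$, let $f_k=0$ for $k\ne i$, and set
\begin{equation}\label{mult}
\nu_k=-\E[(Qy)_k\mid t_k]-f_k .
\end{equation}
This is a positive multiple of the type's expected marginal payoff.
By \eqref{foc}, $y_k\nu_k\ge r|\nu_k|$, where $r>0$ is the distance from $a^*$ to the boundary of $A$.
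For $k\notin J$, the constant $y_k$ is small, so $\nu_k=0$.
Let $R=\sum_k\E|\nu_k|$.

We use \eqref{mult} three times.
First, taking expectations and inverting $Q$ gives $|\E y|\le C(R+\varepsilon)$.

Second, multiply \eqref{mult} by $d_ky_k$, take expectations, and sum over $k\in J$.
Since $P\succeq0$ and $y$ is constant outside $J$,
\[
r\bigl(\min_kd_k\bigr)R\ \le\ C\varepsilon\|y\|+C|\E y|^2\ \le\ C\|y\|(R+\varepsilon).
\]
As $\|y\|$ is small, this implies $R\le C\varepsilon\|y\|$.

Third, multiply \eqref{mult} by $d_kZ_k$, take expectations, and sum over $k\in J$.
Each $y_k$ is a function of $G_k$, so \eqref{null} gives
\[
\E[G^\top DQ_Jy_J]=-\E[y_J^\top DQ_JG]=0 .
\]
Together with $\E G=0$ and $|Z_k-G_k|\le\varepsilon^2$, this shows that $\sum_{k\in J}d_k\E[Z_k(Qy)_k]=O(\varepsilon^2)$.
Therefore
\[
\varepsilon\,d_i|q_{ij}|h\,\E|Z_i|\ \le\ C\bigl(\varepsilon^2+R+\varepsilon\|y\|\bigr)\ \le\ C\varepsilon\bigl(\varepsilon+\|y\|\bigr).
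\]
Since $\E|Z_i|\to\E|G_i|>0$, the norm $\|y\|$ is bounded away from zero. \QED

\subsection*{Proof of Theorem~\ref{thm:pot}}

A normal type's best response maximizes the conditional expectation of $\Phi$.
Let $\Phi^*=\max_A\Phi$, and fix $m>0$ with $\partial^2\Phi/\partial a_i^2\le-m$ on $A$ for all $i$.

Suppose first that $a^*$ is the unique maximizer.
As in Ui (2001), maximize $\E\Phi(x)$ over the profiles that respect the commitments.
This set is compact in the product topology, the objective is continuous, and any maximizer is an equilibrium.
Comparing with the profile in which normal types play $a^*$ gives $\E[\Phi^*-\Phi(x)]\le C\varepsilon$.
By compactness of $A$ and uniqueness of the maximizer, $a^*$ is robust.

It remains to prove the last claim, which implies the ``only if'' part.

\medskip
{\it Step 1: the elaboration.}
Fix $\eta\in(0,1)$ and an even integer $K$, and let $\rho=e^{-\eta/K}$.
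Draw $\theta\in\{0,1,2,\ldots\}$ with probability $(1-\rho)\rho^\theta$.
Player $i$ has type $t_i=\theta+\omega_i$, where the $\omega_i$ are uniform on $\{0,\ldots,K-1\}$ and independent of each other and of $\theta$.
Types below $2K$ are committed to $\hat a_i$, and the others are normal.
Some player is committed with probability at most $1-\rho^{2K}\le2\eta$.
Let $x$ be any equilibrium.
Constants below do not depend on $\eta$, $K$ or $x$.

\medskip
{\it Step 2: strategies vary slowly.}
Given a normal type $t$, the posterior of $\theta$ is proportional to $\rho^\theta$ on $\{t-K+1,\ldots,t\}$.
The posteriors of $t$ and $t+1$ are at total variation distance $1/\sum_{k=0}^{K-1}\rho^k\le e/K$.
By strong concavity, $|x_i(t+1)-x_i(t)|\le C/K$ for $t\ge2K$.

Define the shifted strategy $x_i'(t)=x_i(t-1)$, with $x_i(-1)=\hat a_i$.
It respects the commitments.
The difference $|x_i'(t)-x_i(t)|$ is at most $C/K$, except at the single type $2K$, where it is at most $C$.
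Hence
\begin{equation}\label{slow}
\E\bigl[\,|x_i'-x_i|\bigm|\theta\,\bigr]\le C/K .
\end{equation}

{\it Step 3: the potential is nearly maximal.}
Since the cross derivatives of $\Phi$ are bounded,
\[
\Phi(x')-\Phi(x)\le\sum_i\bigl[\Phi(x_i',x_{-i})-\Phi(x)\bigr]+C\sum_{i<j}|x_i'-x_i|\,|x_j'-x_j| .
\]
Each bracket has nonpositive expectation, because $x$ is an equilibrium.
Types are independent given $\theta$, so \eqref{slow} yields $\E[\Phi(x')-\Phi(x)]\le C/K^2$.

Let $\Lambda(\theta)=\E[\Phi^*-\Phi(x)\mid\theta]\ge0$.
The corresponding loss under $x'$ is $\Lambda(\theta-1)$, where $\Lambda(-1)=0$.
Since $\theta$ is geometric, $\E\Lambda(\theta-1)=\rho\E\Lambda(\theta)$.
Thus $\E[\Phi(x')-\Phi(x)]=(1-\rho)\E\Lambda(\theta)$, and
\begin{equation}\label{loss}
\E\Lambda(\theta)\le\frac{C}{\eta K}.
\end{equation}

{\it Step 4: play stays near $\hat a$.}
Fix $i$.
For any $a_i$, $a_i'$ and $a_{-i}$, evaluating $\Phi$ at the midpoint gives
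\[
\Phi^*\ge\tfrac12\Phi(a_i,a_{-i})+\tfrac12\Phi(a_i',a_{-i})+\tfrac m8(a_i-a_i')^2 .
\]
Applying this to two independent draws of $\omega_i$ shows that $\Var[x_i\mid\theta]\le4\Lambda(\theta)/m$.
Let
\[
\bar x(\theta)=\E[x_i\mid\theta],\qquad v(\theta)=\E\bigl[\,|x_i-\bar x(\theta)|\bigm|\theta\,\bigr].
\]
By \eqref{loss}, $\E v(\theta)\le C/\sqrt{\eta K}$.

The states $\theta$ and $\theta+K/2$ have half of their possible types in common, so
\[
|\bar x(\theta+K/2)-\bar x(\theta)|\le2v(\theta)+2v(\theta+K/2).
\]
Also, $\bar x(\theta)=\hat a_i$ for $\theta<K/2$.
Writing $\alpha=\E|\bar x(\theta)-\hat a_i|$ and using $\rho^{K/2}\E v(\theta+K/2)\le\E v(\theta)$, we find
\[
\alpha=\rho^{K/2}\E|\bar x(\theta+K/2)-\hat a_i|\le e^{-\eta/2}\alpha+4\E v(\theta).
\]
Consequently,
\[
\E|x_i-\hat a_i|\le\alpha+\E v(\theta)\le C\eta^{-3/2}K^{-1/2}.
\]
Actions are bounded, so taking $\eta\le\varepsilon/2$ and then $K$ large proves the claim. \QED

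\subsection*{Proof of Corollary~\ref{cor:corner}}

Extend any $\varepsilon$-elaboration of the game among $J$ by giving each $k\notin J$ a single normal type.
In an equilibrium $x$ close enough to $a^*$, the expectation $\E\phi_k(x)$ has the same strict sign as $\phi_k(a^*)$.
So \eqref{foc} forces $x_k=a_k^*$, and $x_J$ is an equilibrium of the original elaboration.
The last claim follows from Theorem~\ref{thm:int}. \QED

\subsection*{Proof of Corollary~\ref{cor:pg}}

We use the mass-shifting argument of Motzkin and Straus (1965).
The potential attains its maximum over $\R^n_+$, and the first-order conditions put every maximizer in $[0,1]^n$.
If the support of a maximizer is independent, its positive entries equal $1$, and the value is half the size of the support.

Suppose that a maximizer is positive at two adjacent players $i$ and $j$.
The potential is convex along $e_i-e_j$ because $\beta\ge1$, and so it is constant on the feasible segment in that direction.
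We may therefore move the mass of all neighbors of $i$ to $i$, and continue in the same way with any remaining edges.
This yields a maximizer whose support is independent and contains $i$ but not $j$.
Symmetrically, there is one whose support contains $j$ but not $i$.

Hence the maximum value is half the size of a largest independent set, and the maximizer is unique exactly when that set is unique.
Theorem~\ref{thm:pot} completes the proof. \QED

\end{document}
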